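\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\IU}{\mathrm{IU}}
\newcommand{\LT}{\mathrm{LT}}

\title[Instability of intrinsic ultracontractivity]{Intrinsic ultracontractivity is not stable under linear changes of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper shows that intrinsic ultracontractivity of the Dirichlet heat semigroup can be destroyed, or created, by an arbitrarily small constant coefficient perturbation of the Laplacian. In every dimension $d\ge3$, we determine the sets of coefficient matrices for which a bounded domain can be intrinsically ultracontractive. Up to scaling, they are exactly the $F_{\sigma\delta}$ sets. The corresponding sets for the boundedness of the expected lifetime of conditioned diffusions are exactly the $F_\sigma$ sets. Consequently, neither property has a geometric characterization that is invariant under bi-Lipschitz maps, or even under linear maps.
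\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intrinsic ultracontractivity describes the boundary behavior of a Dirichlet heat kernel in terms of a single function. A bounded domain $D\subset\R^d$ has this property if, for every $t>0$,
\[ p_t(x,y)\le C_t\,\phi(x)\phi(y),\qquad x,y\in D, \]
where $p_t$ is the Dirichlet heat kernel and $\phi$ is the ground state. The notion was introduced by Davies and Simon \cite{DS84}, who showed that it holds for Lipschitz domains but not for all bounded domains. It implies that Brownian motion conditioned in the sense of Doob has bounded expected lifetime. Cranston and McConnell \cite{CM83} proved that the latter property holds in every bounded planar domain and can fail in dimension three.

Much work has gone into finding geometric conditions for these two properties. They are known for domains above the graph of a bounded function, John domains, various H\"older and twisted H\"older domains, and inner uniform domains. See \cite{Dav91,Ban91,BB92,Cip94,LSC14,Aik15} and the references therein. For planar domains bounded by graphs of functions, Ba\~nuelos and Davis \cite{BD92} gave a geometric condition that is both necessary and sufficient for intrinsic ultracontractivity.

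Several of these results are proved for uniformly elliptic operators in divergence form, with the same hypotheses on the domain as for the Laplacian \cite{Ban91,BB92,LSC14}. This agrees with what is known about interior estimates. Both the parabolic and the elliptic Harnack inequality are stable under bounded perturbations of the operator \cite{SC92,BM18}. It is natural to ask whether intrinsic ultracontractivity is stable in the same sense, on an arbitrary bounded domain. A positive answer is necessary if the property is to have a characterization that is invariant under bi-Lipschitz maps. To our knowledge, the question has remained open.

In this paper, we give a negative answer in every dimension $d\ge3$, and we determine the full extent of the instability among operators with constant coefficients. Let $\cP$ be the set of positive definite symmetric matrices of determinant one, and let $L_A=\sum a_{ij}\partial_i\partial_j$ for $A\in\cP$. Let $\IU(D)$ be the set of those $A$ for which $L_A$ is intrinsically ultracontractive on $D$. Let $\LT(D)$ be the set of those $A$ for which the conditioned diffusions have bounded expected lifetime. It is not hard to see that
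\[ \IU(D)\subset\LT(D),\qquad \IU(D)\mbox{ is an $F_{\sigma\delta}$ set},\qquad \LT(D)\mbox{ is an $F_\sigma$ set}. \]
Our main result, Theorem \ref{thm:main}, says that there are no other restrictions. Every pair of sets with these three properties arises from a bounded domain. Moreover, the domain can be taken to agree with a ball outside a small neighborhood of one boundary point.

For instance, there is an intrinsically ultracontractive domain that loses this property under every linear map other than a similarity. There is also a domain on which $s\partial_1^2+\partial_2^2+\dots+\partial_d^2$ is intrinsically ultracontractive if and only if $s$ is rational. See Corollaries \ref{cor:linear} and \ref{cor:rational}.

The construction rests on a competition between tubes. The probability of crossing a long tube is exponentially small, and the exponent depends on $A$. The conditioned diffusion chooses the route with the smallest exponent. We offer it pairs of routes whose exponents are almost equal, but whose crossing times are very different. The slow route winds back and forth many times inside a small cube. It is this step that needs $d\ge3$.

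One such pair is not enough. A route that is slow by itself is also wide enough for the diffusion to linger in it, and this would destroy intrinsic ultracontractivity for all $A$ at once. We therefore put many pairs in series, with rapidly increasing exponents. Each pair causes only a short delay, and the delays add up only if the slow routes are preferred.

Three of the ingredients go back to earlier work. Lyons \cite{Lyo87} proved that the Liouville property is unstable, by exploiting the effect of a bounded perturbation on exponential rates. Cranston and McConnell \cite{CM83} produced long conditioned lifetimes by packing a long passage into a bounded part of $\R^3$. Boundary layers are handled by the box argument of Bass and Burdzy \cite{BB91,BB92}, in a form close to that of Aikawa \cite{Aik15}. We include proofs of everything that we use beyond classical potential theory.

\medskip
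\textbf{Structure of the paper.}
Section \ref{sec:prelim} relates both properties to survival probabilities, proves the necessary conditions, and recalls the box argument. Section \ref{sec:tubes} contains estimates for a single tube. It also shows that the exponents of tubes can distinguish any two disjoint compact sets of matrices. In Section \ref{sec:switch} we assemble tubes into a switch, which delays the diffusion for prescribed matrices only. The main theorem and its consequences are proved in Section \ref{sec:main}.

\section{Dirichlet heat kernels and survival probabilities}\label{sec:prelim}

\subsection{The operators}
Throughout the paper, $d\ge3$, $B$ is the open unit ball of $\R^d$, and $|W|$ is the Lebesgue measure of $W$. The normalization $\det A=1$ in the definition of $\cP$ is harmless, since multiplying $A$ by a constant only rescales time. We write $c_A$ and $C_A$ for positive constants that depend only on $d$ and an upper bound for $\|A\|$. They may change from line to line.

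Let $A\in\cP$, and let $(X_t,\Prob_x)$ be the diffusion generated by $L_A$. The words harmonic and superharmonic always refer to $L_A$. We write $\tau_W$ for the exit time from an open set $W$, and $T_F$ for the first entrance time into a set $F$.

Let $D$ be a bounded domain and $\tau=\tau_D$. We denote by $P_t$, $p_t$ and $G=\int_0^\infty P_t\,dt$ the Dirichlet semigroup, heat kernel and Green operator of $L_A$ on $D$. The lowest eigenvalue $\lambda_1$ is simple. The corresponding eigenfunction $\phi$ is positive and bounded, and we normalize it in $L^2(D)$.

Fix a closed ball $F_0\subset D$ and set
\[ h(x)=\Prob_x(T_{F_0}<\tau). \]
This function is positive, continuous and superharmonic in $D$, and harmonic outside $F_0$. Since $\phi$ is superharmonic, $h\le\phi/\min_{F_0}\phi$. For every stopping time $T$,
\begin{equation}\label{eq:super}
\E_x[h(X_T);T<\tau]\le h(x).
\end{equation}
Together with the strong Markov property, this gives, for open sets $W\subset\Omega\subset D$ and $x\in W$,
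\begin{equation}\label{eq:markov}
\Prob_x(\tau_\Omega>s+t)\le\Prob_x(\tau_W>s)+h(x)\sup_{y\in\Omega\cap\partial W}\frac{\Prob_y(\tau_\Omega>t)}{h(y)}.
\end{equation}

\subsection{Intrinsic ultracontractivity and conditioned lifetimes}

\begin{definition}
We write $A\in\IU(D)$ if for every $t>0$ there is a constant $C$ such that
\begin{equation}\label{eq:IU}
p_t(x,y)\le C\phi(x)\phi(y),\qquad x,y\in D.
\end{equation}
We write $A\in\LT(D)$ if there is a constant $C$ such that $Gf\le Cf$ for all positive superharmonic functions $f$ on $D$.
\end{definition}

Recall that $Gf(x)/f(x)$ is the expected lifetime of the Doob transform of $X$ by $f$, started at $x$. The next lemma is standard.

\begin{lemma}\label{lem:criteria}
Let $t>0$.
\begin{enumerate}
\item[(i)] If $\Prob_x(\tau>t)\le Ch(x)$ for all $x\in D$, then \eqref{eq:IU} holds at time $3t$.
\item[(ii)] If \eqref{eq:IU} holds at time $t$, then $A\in\LT(D)$.
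\item[(iii)] If \eqref{eq:IU} holds at time $t$, then there are a compact set $F\subset D$ and $c>0$ such that $\Prob_x(X_t\in F,\ \tau>t)\ge ch(x)$ for all $x\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the semigroup property, $p_{3t}(x,y)\le(4\pi t)^{-d/2}\,\Prob_x(\tau>t)\Prob_y(\tau>t)$. This proves (i).

Suppose \eqref{eq:IU} holds at time $t$. Then $\|p_t(x,\cdot)\|_2\le C\phi(x)$. By the spectral gap, there is $T$ such that
\[ \tfrac12\phi(x)\phi(y)\le e^{\lambda_1s}p_s(x,y)\le\tfrac32\phi(x)\phi(y),\qquad s\ge T. \]
If $f$ is positive and superharmonic, then $P_sf\le f$ for all $s$. For $s\ge T$ we also have $P_sf\le3e^{-\lambda_1(s-T)}P_Tf$. Hence $Gf\le(T+3/\lambda_1)f$, which proves (ii).

For (iii), note that
\[ e^{-\lambda_1t}\phi(x)=P_t\phi(x)\le\|\phi\|_\infty\Prob_x(X_t\in F,\ \tau>t)+C\phi(x)\int_{D\setminus F}\phi^2. \]
Take $F$ so large that the last term can be absorbed.
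\end{proof}

\begin{lemma}\label{lem:Borel}
For every bounded domain $D$, the set $\IU(D)$ is an $F_{\sigma\delta}$ subset of $\cP$, the set $\LT(D)$ is an $F_\sigma$ subset of $\cP$, and $\IU(D)\subset\LT(D)$.
\end{lemma}

\begin{proof}
The inclusion is Lemma \ref{lem:criteria}(ii). If $(1-\epsilon)A\le A'\le(1+\epsilon)A$, then the same inequalities hold for the Dirichlet forms. It follows that $G$ depends continuously on $A$ in the operator norm of $L^2(D)$. Hence so do $P_t$ and the projection onto $\phi$.

For fixed $t$ and $C$, \eqref{eq:IU} means that $\langle P_tf,g\rangle\le C\langle\phi,f\rangle\langle\phi,g\rangle$ for all non-negative $f,g\in L^2(D)$. This is a closed condition on $A$. Since \eqref{eq:IU} persists at later times, it suffices to consider $t=1/m$ and integer values of $C$. Thus $\IU(D)$ is an $F_{\sigma\delta}$ set.

Every positive superharmonic function is an increasing limit of potentials $Gg$ with $g\ge0$ bounded. So $A\in\LT(D)$ if and only if, for some integer $C$, we have $G^2g\le CGg$ for all non-negative $g\in L^2(D)$. For fixed $C$ this is again a closed condition.
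\end{proof}

\subsection{The box argument}
For a bounded open set $W$, define its width by
\[ r(W)=\inf\big\{r>0:\ |W\cap B(x,r)|\le\tfrac12|B(x,r)|\mbox{ for all }x\in\R^d\big\}. \]
Clearly $r(W)\le C|W|^{1/d}$. If $r$ is admissible in this infimum, then $\Prob_x(X_{r^2}\notin W)\ge c_A$ for all $x$. By the Markov property,
\begin{equation}\label{eq:exit}
\Prob_x(\tau_W>s)\le2\exp\big(-c_As/r(W)^2\big).
\end{equation}
For an open set $W\subset D$ and integers $l,m\ge0$, let
\[ W^{(l)}=\{x\in W:h(x)<e^{-2^l}\},\qquad \cT_m(W)=\sum_{l\ge m}2^l\,r(W^{(l)})^2. \]

\begin{lemma}\label{lem:box}
For all $x\in W$, we have $\Prob_x\big(\tau_W>C_A\cT_m(W)\big)\le2e^{2^m}h(x)$.
\end{lemma}

\begin{proof}
Let $s_l=C_A2^lr(W^{(l)})^2$. By \eqref{eq:exit}, we can choose $C_A$ so that $\Prob_x(\tau_{W^{(l)}}>s_l)\le e^{-2^{l+2}}$ for all $x$ and $l$. For $l\ge m$, set
\[ M_l=\sup_{x\in W\setminus W^{(l)}}\frac{\Prob_x(\tau_W>s_m+\dots+s_{l-1})}{h(x)}. \]
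Then $M_m\le e^{2^m}$. On $W^{(l)}\setminus W^{(l+1)}$ we have $h\ge e^{-2^{l+1}}$, so \eqref{eq:markov} gives $M_{l+1}\le M_l+e^{-2^{l+1}}$. Therefore $M_l\le2e^{2^m}$ for all $l$. Since $h>0$, each point of $W$ lies outside some $W^{(l)}$.
\end{proof}

\section{Estimates in thin tubes}\label{sec:tubes}

\subsection{Capsules and their cost}
Let $S$ be an open ellipsoid centered at the origin, with Minkowski functional $|\cdot|_S$. Its eccentricity is the ratio of its longest to its shortest axis.

\begin{definition}
A \emph{capsule} is a set of the form $Z=[p,q]+S$. We call the segment $[p,q]$ its axis. For $v\ne0$, let $\lambda_A(v,S)$ be the lowest Dirichlet eigenvalue of the $(d-1)$-dimensional Laplacian on the orthogonal projection of $A^{-1/2}S$ onto $(A^{-1/2}v)^\perp$. Set
\[ \kappa_A(v,S)=|A^{-1/2}v|\,\lambda_A(v,S)^{1/2}. \]
The \emph{cost} of $Z$ is $\kappa_A(q-p,S)$.
\end{definition}

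The map $A\mapsto\kappa_A(v,S)$ is continuous and positive, and $\kappa_A(sv,s'S)=(s/s')\kappa_A(v,S)$ for $s,s'>0$. By the Harnack inequality and Hopf's lemma, a positive harmonic function $f$ on $x+S$ satisfies
\begin{equation}\label{eq:Hopf}
f(x+y)\ge c\,(1-|y|_S)f(x),\qquad y\in S.
\end{equation}
Here and in the next lemma, the constants depend only on $d$ and the eccentricity of $A^{-1/2}S$.

\begin{lemma}\label{lem:capsule}
Let $f$ be a positive harmonic function on $Z=[p,q]+S$. Then
\begin{enumerate}
\item[(i)] $f(q)\ge c\,e^{-\kappa_A(q-p,S)}f(p)$,
\item[(ii)] $|\{x\in Z:f(x)<s\min_{[p,q]}f\}|\le Cs|Z|$ for all $s>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
After an affine change of variables, we may assume that $A=I$, $\operatorname{diam}S=1$, $p=0$ and $q=\ell e_1$. If $\ell\le4$, then (i) follows from the Harnack inequality. Otherwise, $Z$ contains the cylinder $[1,\ell-1]\times\omega$, where $\omega$ is the projection of $S$. Let $\lambda$ be the lowest eigenvalue of $\omega$, and $\psi$ the eigenfunction with maximum one. By \eqref{eq:Hopf} and the Harnack inequality along the axis, $f(1,y)\ge cf(p)\psi(y)$ on $\omega$. The maximum principle then gives
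\[ f(x_1,y)\ge cf(p)\,\psi(y)\,\frac{\sinh(\sqrt\lambda\,(\ell-1-x_1))}{\sinh(\sqrt\lambda\,(\ell-2))}. \]
Evaluate this at $(\ell-2,0)$ and apply the Harnack inequality once more to get (i).

Let $0<s<1$. By \eqref{eq:Hopf}, $f\ge cs\min_{[p,q]}f$ on $[p,q]+(1-s)S$. This set contains a translate of $(1-s)Z$, so its complement in $Z$ has measure at most $ds|Z|$. This proves (ii).
\end{proof}

\subsection{Crossing a cylinder}
A \emph{free cylinder} in $D$ is a set $Y\subset D$ whose lateral boundary lies in $\partial D$, and such that $A^{-1/2}Y$ is congruent to $(0,\ell)\times\omega$ for some ellipsoid $\omega\subset\R^{d-1}$. Let $\lambda$ be the lowest eigenvalue of $\omega$. A path \emph{crosses} $Y$ if it passes inside $Y$ from the base $\{0\}\times\omega$ to the base $\{\ell\}\times\omega$. Let $R$ be the first time at which $X$ completes a crossing.

\begin{lemma}\label{lem:cross}
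Let $Y\subset\Omega\subset D$, with $\Omega$ open. Let $\mu\le\lambda/2$, and suppose that $\E_xe^{\max(\mu,0)\tau_\Omega}\le2$ for all $x\in\Omega$. Then
\[ \E_x[e^{\mu R};R<\tau_\Omega]\le C\exp\big(-\ell\sqrt{\lambda-\mu}\big),\qquad x\in\Omega, \]
where $C$ depends only on $d$ and the eccentricity of $\omega$.
\end{lemma}

\begin{proof}
We may assume $A=I$. Let $\gamma=\sqrt{\lambda-\mu}$. The transverse component of $X$ stays in $\omega$ up to time $t$ with probability at most $C_0e^{-\lambda t}$, where $C_0\ge1$. It is independent of the longitudinal component. The time $T$ that the latter needs to reach a given level at distance $u$ satisfies $\E e^{-\gamma^2T}=e^{-\gamma u}$. So, if $x\in Y$ is at distance $u$ from one of the bases,
\[ \E_x[e^{\mu\tau_Y};X\mbox{ leaves }Y\mbox{ through that base}]\le C_0e^{-\gamma u}. \]

Define $u_0$ by $8C_0e^{-\gamma u_0}=1$. If $\ell\le2u_0$, the assertion follows from the hypothesis on $\Omega$. Otherwise, divide the path into attempts. An attempt consists of waiting until $X$ reaches $\{u_0\}\times\omega$, and then waiting until it leaves $Y$. Give it the weight $e^{\mu s}$, where $s$ is its duration, and the weight zero if $X$ leaves $\Omega$ before it is over.

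From any starting point, the expected weight of an attempt is at most
\[ 2C_0\big(e^{-\gamma u_0}+e^{-\gamma(\ell-u_0)}\big)\le\tfrac12. \]
Attempts that end on $\{\ell\}\times\omega$ contribute at most $2C_0e^{-\gamma(\ell-u_0)}=16C_0^2e^{-\gamma\ell}$. The time $R$ is the end of an attempt of this kind. Summing over the number of earlier attempts gives the assertion with $C=32C_0^2$.
\end{proof}

\subsection{Separating coefficient matrices}
Let $\mathcal C$ be the class of functions on $\cP$ of the form $a=\min_ia_i$, where the minimum is finite and each $a_i$ is a non-empty finite sum of functions $A\mapsto\kappa_A(v,S)$. Sums will correspond to tubes in series, and minima to tubes in parallel.

\begin{lemma}\label{lem:separate}
Let $K\subset\cP$ be compact, and let $K^+,K^-$ be disjoint compact subsets of $K$. There exist $a=\min_ia_i$ and $b=\min_ib_i$ in $\mathcal C$, and $\delta>0$, such that all $a_i$ and $b_i$ are at most $1$ on $K$, and
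\[ a\le b-\delta\ \mbox{ on }K^+,\qquad b\le a-\delta\ \mbox{ on }K^-. \]
\end{lemma}

\begin{proof}
The class $\mathcal C$ is closed under sums, minima and multiplication by positive constants. Since
\[ \min\{a-b,a'-b'\}=\min\{a+b',a'+b\}-(b+b'), \]
the set $\mathcal C-\mathcal C$ is a vector space that is closed under minima and maxima.

Let $A\ne A'$ in $\cP$. The matrix $T=A'^{-1/2}A^{1/2}$ has determinant one and is not orthogonal. So its singular values $t_1\le\dots\le t_d$ satisfy $t_1<t_d$. Let $u_i$ be corresponding orthonormal eigenvectors of $T^*T$, and set $v_i=A^{1/2}u_i$ and $S=A^{1/2}B$. Then $\kappa_A(v_i,S)$ does not depend on $i$. On the other hand, $\kappa_{A'}(v_i,S)^2$ is $t_i^2$ times the lowest eigenvalue of the ellipsoid with semi-axes $t_j$, $j\ne i$. By domain monotonicity, $\kappa_{A'}(v_1,S)<\kappa_{A'}(v_d,S)$. For $s>1$ close to one, the function $s\kappa_\bullet(v_1,S)-\kappa_\bullet(v_d,S)$ is therefore positive at $A$ and negative at $A'$.

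We may assume that $K^+$ and $K^-$ are non-empty, since otherwise we can take $b=2a$ or $a=2b$. For fixed $A\in K^+$, compactness gives a minimum of finitely many of the above functions that is positive at $A$ and negative on $K^-$. A maximum of finitely many such minima is positive on $K^+$ and negative on $K^-$. Write it as $b-a$, and multiply by a small constant.
\end{proof}

\section{Switches}\label{sec:switch}

\subsection{Construction}
In this section we fix the following data:
\begin{itemize}
\item an open ball $B_*$ of radius at most $1/4$, centered at a point $z\in\partial B$,
\item compact sets $K^+,K^-\subset K\subset\cP$ with $K^+\cap K^-=\emptyset$,
\item numbers $\theta>0$ and $0<\epsilon\le1/2$.
\end{itemize}
Let $a,b,\delta$ be given by Lemma \ref{lem:separate}, and write $\sigma_A=\kappa_A(e_1,B)$ and $\lambda_A=\lambda_A(e_1,B)$.

The construction involves an integer $k\ge2$ and numbers $Q\ge2$ and $N\ge1$. They will be chosen large, in this order. Set
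\[ \vartheta=\theta/k,\qquad N_j=Q^jN,\qquad w_j=(\vartheta/N_j)^{1/2},\qquad\rho=N^{-2/3},\qquad 1\le j\le k. \]
The symbols $o$, $O$, $\asymp$ refer to $N\to\infty$ with all other choices fixed, and they are uniform in $A\in K$. We always assume that $N$ is sufficiently large.

The switch is a union of capsules whose axes are the edges of a finite graph. It consists of $k$ blocks, which are made of three kinds of pieces.

A \emph{wire} is a capsule $[p,q]+\rho B$.

A \emph{resistor} of type $(v,S)$ in block $j$ is a translate of $[0,sv]+sN_j^{-1}S$, where $s>0$ is small and independent of $N$. Its cost is $N_j\kappa_A(v,S)$.

A \emph{coil} in block $j$ is built on a translate of a three-dimensional cube $[0,\ell]^3\times\{0\}$, where $\ell>0$ is small and independent of $N$. Let $m$ be the least positive integer with $(2m+1)^2\ell\ge N_jw_j$, so that $m\asymp N^{1/4}$. Consider the segments
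\[ [0,\ell e_1]+\frac{\ell}{2m}(ie_2+i'e_3),\qquad 0\le i,i'\le2m. \]
Adding $w_jB$ to each of them gives the \emph{turns} of the coil. Order the turns row by row, reversing the direction in each new row. Join consecutive turns by wires of length $\ell/2m$, alternately on the faces $x_1=\ell$ and $x_1=0$. The axes then form an arc between two opposite corners of the cube. The turns have total cost $\sigma_AN_j+o(N)$. The wires of the coil have total cost $O(N^{1/2}N^{-1/4}N^{2/3})=o(N)$.

Each block has a lower and an upper terminal point. They are joined by the following routes.
\begin{itemize}
\item For each $a_i$ there is a \emph{slow route}. It consists of a coil and one resistor for each summand of $a_i$, in series.
\item For each $b_i$ there is a \emph{fast route}. It consists of a resistor of type $(e_1,B)$ and one resistor for each summand of $b_i$, in series.
\end{itemize}
Resistors and coils are connected to each other and to the terminals by polygonal arcs of wires. Another such arc joins the upper terminal of block $j$ to the lower terminal of block $j+1$. Finally, the \emph{lead} is the wire with axis $[(1-\rho)z,(1+\ell_0)z]$. Here $\ell_0$ is half the radius of $B_*$, and $(1+\ell_0)z$ is the lower terminal of block $1$.

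Since $d\ge3$, the cubes, the axes of the resistors and the connecting arcs can be placed in $B_*\setminus\overline B$ so that they meet each other, and the axis of the lead, only at the prescribed endpoints. We do this independently of $N$. Then adjacent edges of the graph meet at angles bounded below, and non-adjacent edges are at distance at least $cN^{-1/4}$, with $c>0$ independent of $N$. All capsules have radius $O(N^{-1/2})$. So two capsules intersect only near a common endpoint of their axes.

\begin{definition}
The \emph{switch} $\cS$ is the union of all these capsules. It is relatively compact in $B_*$. A bounded domain $D$ is \emph{admissible} if $B\subset D$ and $D\cap B_*=(B\cap B_*)\cup\cS$.
\end{definition}

For the rest of this section, $D$ is admissible, $F_0=\frac12\overline B$ and $A\in K$. None of the constants below depends on $D$. Note that $h(x)\ge c_A(1-|x|)$ on $B$.

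A \emph{gate} is an orthogonal cross-section of a wire. Let $\Sigma_0$ and $\Sigma'$ be the gates of the lead with centers $x_0=(1+N^{-1/2})z$ and $(1+\ell_0/2)z$. For $1\le j<k$, let $\Sigma_j$ be the gate through the midpoint $x_j$ of one of the wires between blocks $j$ and $j+1$. For $0\le j<k$, let $U_j$ be the set of points of the corresponding wire at distance at most $\rho$ from the hyperplane of $\Sigma_j$. Let $x_k$ be the upper terminal of block $k$, and $U_k=\{x_k\}$.

Each $\Sigma_j$ separates $D$. For $1\le j\le k$, let $\Omega_j$ be the component of $D\setminus\Sigma_{j-1}$ that does not contain $B$. Set
\[ \Omega=\Omega_1,\qquad V_j=\Omega_j\setminus(\Sigma_j\cup\Omega_{j+1})\ \mbox{ for }j<k,\qquad V_k=\Omega_k. \]

\subsection{Some preliminary estimates}
Define
\[ \Phi_A(\nu)=\min\Big\{\sigma_A\sqrt{1-\nu/\lambda_A}+a(A),\ \sigma_A+b(A)\Big\},\qquad\Phi=\Phi_A(0),\qquad\Gamma=2\sigma_A+3. \]
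In block $j$, the cheapest route has cost $\Phi N_j+o(N)$, and every route has cost at most $(\sigma_A+1)N_j+o(N)$. The switch has $O(N^{1/2})$ capsules. We apply Lemma \ref{lem:capsule}(i) along a path of axes that starts at $(1-\rho)z$, where $h\ge c_A\rho$. This gives
\begin{equation}\label{eq:hlower}
h(x_j)\ge\exp\big(-\Phi\,(N_1+\dots+N_j)-o(N)\big),\qquad1\le j\le k.
\end{equation}
In the same way, $h\ge e^{-\Gamma N_j}$ on the axis of every capsule that meets $V_j$.

Let $R_0$ be a large constant that depends only on $d$. A ball of radius $R_0w_j$ meets at most one turn, and the turns in $\Omega_j$ have radius at most $w_j$. The ball also meets $O(1)$ wires and resistors, and these have radius $o(w_j)$. Hence
\begin{equation}\label{eq:thin}
|\Omega_j\cap B(x,R_0w_j)|\le\tfrac14|B(x,R_0w_j)|,\qquad x\in\R^d.
\end{equation}
By \eqref{eq:exit},
\begin{equation}\label{eq:linger}
\Prob_x(\tau_{\Omega_j}>s)\le2\exp(-c_AsN_j/\vartheta).
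\end{equation}
Consequently there is $\nu_A\in(0,\lambda_A/2]$, bounded below on $K$ and independent of $k,Q,N$, such that $\E_x\exp(\nu_A\tau_{\Omega_j}/w_j^2)\le2$ for all $x$.

\begin{lemma}\label{lem:block}
Let $1\le j\le k$, $x\in U_j$, $|\nu|\le\nu_A$ and $T=T_{\Sigma_{j-1}}$. Then
\[ \E_x\big[e^{\nu T/w_j^2};T<\tau\big]\le\exp\big(-\Phi_A(\nu)N_j+o(N)\big). \]
\end{lemma}

\begin{proof}
Each turn and each resistor of block $j$ contains a free cylinder, obtained by removing short pieces at its two ends. We orient it towards the lower terminal. For a turn, the removed pieces have length $O(w_j)$ and cost $O(1)$. For a resistor, they have length $O(\rho)$ and cost $O(N^{1/3})$.

Apply Lemma \ref{lem:cross} in $\Omega_j$ with $\mu=\nu/w_j^2\ (=O(N))$. For a turn, $\lambda=\lambda_A/w_j^2$. So the exponents $\ell\sqrt{\lambda-\mu}$ of all turns in a coil add up to $\sigma_AN_j\sqrt{1-\nu/\lambda_A}+o(N)$. For a resistor of type $(v,S)$ we have $\lambda\asymp N^2$, so its exponent is $N_j\kappa_A(v,S)+o(N)$. Thus the exponents along any route add up to at least $\Phi_A(\nu)N_j-o(N)$.

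A path in $D$ from $U_j$ to $\Sigma_{j-1}$ must cross all the free cylinders of some route, one after the other. To see this, consider its last departure from the part of $D$ above all these cylinders before it first reaches the part below them. Now sum over the routes, and use the strong Markov property at the end of each crossing. The portion of the path after the last crossing contributes a factor of at most $2$. Each of the $O(N^{1/2})$ crossings contributes a constant factor, and their product is $e^{o(N)}$.
\end{proof}

The next lemma turns uniform bounds near a gate into bounds relative to $h$.

\begin{lemma}\label{lem:gate}
Let $0\le j<k$, and let $T$ be the minimum of $\rho^2$ and the exit time from the interior of $U_j$. Then
\[ \Prob_y(T<\tau)\le C_A\,h(y)/h(x_j),\qquad y\in\Sigma_j. \]
\end{lemma}

\begin{proof}
Choose orthonormal coordinates $(u,y)$ centered at $x_j$, in which $U_j=\{|u|\le\rho,\ |y|<\rho\}$. For $C_A$ large, the function
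\[ f=\rho^{-2}\big(u^2+C_A(\rho^2-|y|^2)\big) \]
satisfies $L_Af\le-\rho^{-2}$. It is non-negative on $U_j$ and at least one on both bases. By Dynkin's formula,
\[ \Prob_y(T<\tau)\le\E_y\big[f(X_T)+\rho^{-2}T\big]\le f(0,y)\le2C_A(1-|y|/\rho). \]
Now apply \eqref{eq:Hopf} to $h$ in the ball $x_j+\rho B$.
\end{proof}

\begin{lemma}\label{lem:levels}
We have $\cT_0(V_j)\le C_A\vartheta$ for $1\le j\le k$, and $\cT_0(\Omega)\le C_A\theta$.
\end{lemma}

\begin{proof}
Recall that $h\ge e^{-\Gamma N_j}$ on the axes of the capsules that cover $V_j$. By Lemma \ref{lem:capsule}(ii),
\begin{equation}\label{eq:layer}
|V_j^{(l)}|\le e^{-2^{l-1}}\qquad\mbox{if }2^l\ge4\Gamma N_j.
\end{equation}
These values of $l$ contribute $o(1)$ to $\cT_0(V_j)$. For the other values, $r(V_j^{(l)})\le R_0w_j$ by \eqref{eq:thin}. They contribute at most $8\Gamma R_0^2N_jw_j^2=8\Gamma R_0^2\vartheta$.

Next we consider $\Omega$. Set $N_0=0$, and let $4\Gamma N_{j-1}\le2^l<4\Gamma N_j$. By \eqref{eq:layer}, $\Omega^{(l)}$ is contained in the union of $\Omega_j$ and a set of measure at most $ke^{-N}$. So \eqref{eq:thin} gives $r(\Omega^{(l)})\le R_0w_j$. Each of these $k$ ranges of $l$ contributes at most $8\Gamma R_0^2\vartheta$. The range $2^l\ge4\Gamma N_k$ contributes $o(1)$, again by \eqref{eq:layer}.
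\end{proof}

\subsection{Survival and crossing estimates}
In the following proposition, it is important that $c_A$ and $C_A$ do not depend on the data of the switch.

\begin{proposition}\label{prop:switch}
The parameters $k,Q,N$ can be chosen so that the following holds for every $A\in K$ and every admissible domain $D$.
\begin{enumerate}
\item[(i)] $\Prob_x(\tau_\Omega>C_A\theta)\le7h(x)$ for all $x\in\Omega$.
\item[(ii)] If $A\in K^-$, then $\Prob_x(\tau_\Omega>\epsilon)\le7h(x)$ for all $x\in\Omega$.
\item[(iii)] If $A\in K^+$, then $\Prob_{x_k}(T_{\Sigma_0}\le c_A\theta,\ T_{\Sigma_0}<\tau)\le\epsilon h(x_k)$.
\item[(iv)] $\Prob_x(T_{\Sigma'}<\tau)\le\epsilon h(x)$ for all $x\in D\setminus\Omega$.
\item[(v)] The lead $Z$ satisfies $|Z^{(l)}|\le C_A\,\epsilon\,2^{-l(d-5/4)}$ for all $l\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Lemmas \ref{lem:box} and \ref{lem:levels}.

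Choose $\eta>0$ such that $\eta\le\nu_A$ and $\sigma_A\eta/\lambda_A\le\delta$ for all $A\in K$. For $0\le u\le1$ we have $\sqrt{1-u}\ge1-u$ and $1+u/3\le\sqrt{1+u}\le1+u$. By the choice of $a$ and $b$,
\begin{equation}\label{eq:tilt}
\Phi_A(\eta)=\Phi\ \mbox{ for }A\in K^-,\qquad\Phi_A(-\eta)\ge\Phi+\frac{\sigma_A\eta}{3\lambda_A}\ \mbox{ for }A\in K^+.
\end{equation}
Next, choose $k$ so large that, for all $A\in K$,
\begin{equation}\label{eq:k}
\frac{c_A\epsilon}{4\vartheta}\ge2\Phi+2,\qquad\Prob_x(\tau_{V_j}>\epsilon/4)\le2e\,h(x)\quad\mbox{for }x\in V_j.
\end{equation}
Here $c_A$ is the constant in \eqref{eq:linger}, and the second condition can be met by Lemmas \ref{lem:box} and \ref{lem:levels}. Then choose $Q$ so large that, for all $A\in K$,
\begin{equation}\label{eq:Q}
\frac{\eta\epsilon}{4\theta}\ge\frac{2\Phi+2}{Q}.
\end{equation}
For a path started in $U_j$, we write $T_j=0$, and $T_i=T_{\Sigma_i}$ for $i<j$. Before time $\tau$, these gates can only be reached in decreasing order.

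\emph{Proof of} (ii). Let $A\in K^-$, $1\le j<k$ and $x\in U_j$. We claim that
\begin{equation}\label{eq:claim}
\Prob_x(\tau_\Omega>\epsilon/2)\le\exp\big(-\Phi\,(N_1+\dots+N_j)-N\big).
\end{equation}
Say that block $i$ is crossed promptly if $T_{i-1}<\tau$ and $T_{i-1}-T_i\le\epsilon/(4k)$. If $\tau_\Omega>\epsilon/2$, then not all of the blocks $1,\dots,j$ are crossed promptly. Let $i\le j$ be the largest index of a block that is not. Then $T_i\le\epsilon/4$ and $T_i<\tau$. By Lemma \ref{lem:block} with $\nu=0$,
\[ \Prob_x(T_i<\tau)\le\exp\big(-\Phi\,(N_{i+1}+\dots+N_j)+o(N)\big). \]
After time $T_i$ there are two possibilities.

\textbf{Case 1:} The path reaches $\Sigma_{i-1}$ before time $\tau$, and this takes longer than $\epsilon/(4k)$. We use Lemma \ref{lem:block} with $\nu=\eta$, together with \eqref{eq:tilt} and Markov's inequality. Since $kw_i^2=\theta/N_i$, the conditional probability of this event is at most
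\[ \exp\Big(-\Phi N_i-\frac{\eta\epsilon}{4\theta}N_i+o(N)\Big). \]

\textbf{Case 2:} The path does not reach $\Sigma_{i-1}$ before time $\tau$. Then it stays in $\Omega_i$ for longer than $\epsilon/4$. By \eqref{eq:linger}, the conditional probability of this event is at most $2\exp(-c_A\epsilon N_i/(4\vartheta))$.

We have $N_1+\dots+N_{i-1}\le2N_i/Q$ and $N\le N_i/Q$. By \eqref{eq:k} and \eqref{eq:Q}, both bounds are therefore at most $\exp(-\Phi\,(N_1+\dots+N_i)-2N+o(N))$. Summing over $i$ proves \eqref{eq:claim}.

Now let $y\in\Sigma_j$. We may assume $\rho^2\le\epsilon/4$. Apply the strong Markov property at the time $T$ of Lemma \ref{lem:gate}. By \eqref{eq:claim} and \eqref{eq:hlower},
\[ \Prob_y(\tau_\Omega>3\epsilon/4)\le C_A\frac{h(y)}{h(x_j)}\sup_{x\in U_j}\Prob_x(\tau_\Omega>\epsilon/2)\le h(y). \]
This proves (ii) on the gates. The set $\Omega\cap\partial V_j$ is contained in $\Sigma_1\cup\dots\cup\Sigma_{k-1}$. So \eqref{eq:markov} and \eqref{eq:k} give $\Prob_x(\tau_\Omega>\epsilon)\le(2e+1)h(x)$ for $x\in V_j$.

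\emph{Proof of} (iii). Let $A\in K^+$ and $s=\vartheta\sigma_A/(6\lambda_A)$. By Lemma \ref{lem:block} with $\nu=-\eta$ and by \eqref{eq:tilt}, for $x\in U_i$,
\begin{align*}
\Prob_x(T_{i-1}\le s,\ T_{i-1}<\tau)&\le\exp\big(\eta s/w_i^2-\Phi_A(-\eta)N_i+o(N)\big)\\
&\le\exp\Big(-\Phi N_i-\frac{\sigma_A\eta}{6\lambda_A}N_i+o(N)\Big).
\end{align*}
Start at $x_k$. If $T_0\le ks$ and $T_0<\tau$, then all blocks are crossed, and at least one of them is crossed within time $s$. For the other blocks we use Lemma \ref{lem:block} with $\nu=0$. The probability of this event is at most
\[ k\exp\Big(-\Phi\,(N_1+\dots+N_k)-\frac{\sigma_A\eta}{6\lambda_A}N+o(N)\Big). \]
By \eqref{eq:hlower}, this is at most $\epsilon h(x_k)$ for large $N$. Since $ks=\theta\sigma_A/(6\lambda_A)$, part (iii) follows.

\emph{Proof of} (iv). A path in $D$ from $U_0$ to $\Sigma'$ must cross a free cylinder in the lead with $\ell\sqrt\lambda\asymp N^{2/3}$. By Lemma \ref{lem:cross}, applied in $D$ with $\mu=0$, this has probability at most $\exp(-cN^{2/3})$. On the other hand, Lemma \ref{lem:capsule}(i) gives $h(x_0)\ge\exp(-O(N^{1/6}))$. By Lemma \ref{lem:gate}, (iv) holds on $\Sigma_0$ for large $N$. Any path in $D$ from $D\setminus\Omega$ to $\Sigma'$ meets $\Sigma_0$. So the general case follows from \eqref{eq:super}.

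\emph{Proof of} (v). We have $|Z|\le C\rho^{d-1}$, and $h\ge e^{-C_A/\rho}$ on the axis of $Z$. By Lemma \ref{lem:capsule}(ii),
\[ |Z^{(l)}|\le C_A\rho^{d-1}\min\big\{1,e^{C_A/\rho-2^l}\big\}\le C_A\,\rho^{1/4}\,2^{-l(d-5/4)}. \]
For the last step, distinguish the cases $2^l\le2C_A/\rho$ and $2^l>2C_A/\rho$. Finally, take $N$ so large that $\rho^{1/4}\le\epsilon$.
\end{proof}

\section{Instability of intrinsic ultracontractivity}\label{sec:main}

\subsection{Characterization of the sets of good coefficients}

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $E,E'\subset\cP$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a bounded domain $D\subset\R^d$ with $\IU(D)=E$ and $\LT(D)=E'$.
\item[(ii)] $E$ is an $F_{\sigma\delta}$ set, $E'$ is an $F_\sigma$ set, and $E\subset E'$.
\end{enumerate}
The domain can be chosen to contain $B$, and to agree with $B$ outside any given neighborhood of a point $z_\infty\in\partial B$.
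\end{theorem}

\begin{proof}
Lemma \ref{lem:Borel} shows that (i) implies (ii). Assume (ii). Write $E_0=E'$ and $E=\bigcap_{m\ge1}E_m$, where each $E_m$ is the union of an increasing sequence of closed sets $C_{m,i}$.

\em Step 1: The domain. \em
Exhaust the open set $\cP\setminus C_{m,i}$ by compact sets $H_l$, $l\ge1$, with $H_l\subset\operatorname{int}H_{l+1}$, and put $H_0=H_{-1}=\emptyset$. Define
\[ K^+_{m,i,l}=H_l\setminus\operatorname{int}H_{l-1},\qquad O_{m,i,l}=\operatorname{int}H_{l+1}\setminus H_{l-2}. \]
The compact sets $K^+_{m,i,l}$, $l\ge1$, cover $\cP\setminus C_{m,i}$. Their open neighborhoods $O_{m,i,l}$ avoid $C_{m,i}$, and each point belongs to finitely many of them. Enumerate the triples $(m,i,l)$ by $n\ge1$, and call $m$ the family of $n$. Then:
\begin{itemize}
\item if $A\in E_m$, then $A\in O_n$ for only finitely many $n$ in family $m$;
\item if $A\notin E_m$, then $A\in K_n^+$ for infinitely many $n$ in family $m$.
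\end{itemize}
Set
\[ K_n=K_n^+\cup\{A\in\cP:\|A\|\le n\},\qquad K_n^-=K_n\setminus O_n,\qquad\epsilon_n=2^{-n}. \]
Let $\theta_n=1/m$ if $n$ is in family $m\ge1$, and $\theta_n=n$ if $n$ is in family $0$.

Choose disjoint open balls of radius at most $1/4$, centered on $\partial B$ and contained in the given neighborhood, which converge to $z_\infty$ and do not contain it. In the $n$-th ball, let $\cS_n$ be the switch that Proposition \ref{prop:switch} provides for these data. We write $\Omega^n$, $\Sigma_0^n$, $\Sigma'_n$ and $y_n$ for its sets $\Omega$, $\Sigma_0$, $\Sigma'$ and its point $x_k$. The bounded domain
\[ D=B\cup\bigcup_n\cS_n \]
is admissible for every switch. Each compact subset of $D$ meets only finitely many $\cS_n$.

\em Step 2: An upper bound for the survival probability. \em
Fix $A\in\cP$ and $t>0$. Call $n$ good if $A\in K_n$ and
\[ \Prob_x(\tau_{\Omega^n}>t)\le7h(x),\qquad x\in\Omega^n. \]
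We show that if all but finitely many $n$ are good, then
\begin{equation}\label{eq:goal}
\Prob_x(\tau>2t)\le Ch(x),\qquad x\in D.
\end{equation}
Let $W$ be the open set obtained from $D$ by removing, for each good $n$, the gate $\Sigma_n'$ and everything beyond it. Then $W$ is covered by $B$, the leads of the good switches, and finitely many other capsules. We use the bound $h\ge c_A(1-|x|)$ on $B$, Proposition \ref{prop:switch}(v) on the leads, and Lemma \ref{lem:capsule}(ii) on the other capsules. This gives
\[ |W^{(l)}|\le C2^{-l(d-5/4)}. \]
Since $d\ge3$, it follows that $2^lr(W^{(l)})^2\le C2^{-l/6}$. So $\cT_m(W)\to0$ as $m\to\infty$, and Lemma \ref{lem:box} yields $\Prob_x(\tau_W>t)\le Ch(x)$ on $W$.

Suppose that $x\in D$ lies in no good $\Omega^n$. By Proposition \ref{prop:switch}(iv),
\[ \Prob_x(\tau>t)\le\Prob_x(\tau_W>t)+\sum_{n\ \mathrm{good}}\Prob_x(T_{\Sigma_n'}<\tau)\le(C+1)h(x). \]
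This applies in particular on the gates $\Sigma_0^n=D\cap\partial\Omega^n$. For $x$ in a good $\Omega^n$, \eqref{eq:markov} then gives $\Prob_x(\tau>2t)\le(C+8)h(x)$. This proves \eqref{eq:goal}.

\em Step 3: The inclusions $E\subset\IU(D)$ and $E'\subset\LT(D)$. \em
Let $C_A$ be the constant in Proposition \ref{prop:switch}(i). For all but finitely many $n$, we have $A\in K_n$ and $\epsilon_n\le t$. By Proposition \ref{prop:switch}(i) and (ii), such an $n$ is good as soon as $C_A\theta_n\le t$ or $A\notin O_n$.

Let $A\in E$, so that $A\in E_m$ for all $m\ge0$, and let $t>0$ be arbitrary. The inequality $C_A\theta_n>t$ can hold in only finitely many families. In each of these, $A\in O_n$ for only finitely many $n$. So \eqref{eq:goal} holds for every $t>0$, and $A\in\IU(D)$ by Lemma \ref{lem:criteria}(i).

Let $A\in E'$ and take $t=C_A$. Then $C_A\theta_n\le t$ in all families $m\ge1$. In family $0$, we have $A\in O_n$ for only finitely many $n$. So \eqref{eq:goal} holds for this $t$, and $A\in\LT(D)$ by Lemma \ref{lem:criteria}(i) and (ii).

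\em Step 4: The reverse inclusions. \em
Let $c_A$ be the constant in Proposition \ref{prop:switch}(iii). Suppose that $A\notin E$, and choose $m\ge1$ with $A\notin E_m$. Let $t=c_A/m$, and let $F\subset D$ be compact. There are infinitely many $n$ in family $m$ with $A\in K_n^+$ and $F\cap\Omega^n=\emptyset$. For these $n$,
\[ \Prob_{y_n}(X_t\in F,\ \tau>t)\le\Prob_{y_n}\big(T_{\Sigma_0^n}\le t,\ T_{\Sigma_0^n}<\tau\big)\le2^{-n}h(y_n). \]
By Lemma \ref{lem:criteria}(iii), \eqref{eq:IU} fails at time $t$. Hence $A\notin\IU(D)$.

Finally, suppose that $A\notin E'$. There are infinitely many $n$ in family $0$ with $A\in K_n^+$. For these $n$ and all $s\le c_An$, the Markov property and Proposition \ref{prop:switch}(iii) give
\[ P_sh(y_n)\ge\Prob_{y_n}(s<T_{F_0}<\tau)\ge(1-2^{-n})h(y_n). \]
Thus $Gh(y_n)\ge\frac12c_An\,h(y_n)$. Since $h$ is positive and superharmonic, $A\notin\LT(D)$.
\end{proof}

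\subsection{Consequences for the Dirichlet Laplacian}
Let $T$ be an invertible linear map. The Laplacian on $TD$ corresponds to $L_A$ on $D$, where $A\in\cP$ is a multiple of $(T^*T)^{-1}$. We have $A=I$ exactly when $T$ is a similarity.

\begin{corollary}\label{cor:linear}
Let $d\ge3$. There are bounded domains $D_1,D_2\subset\R^d$ with the following properties.
\begin{enumerate}
\item[(i)] The Dirichlet Laplacian on $TD_1$ is intrinsically ultracontractive if and only if $T$ is a similarity.
\item[(ii)] The Dirichlet Laplacian on $TD_2$ is intrinsically ultracontractive if and only if $T$ is not a similarity.
\end{enumerate}
In each case where intrinsic ultracontractivity fails, the expected lifetime of conditioned Brownian motion is unbounded.
\end{corollary}

\begin{proof}
Both $\{I\}$ and $\cP\setminus\{I\}$ are $F_\sigma$ sets. Apply Theorem \ref{thm:main} with $E=E'$.
\end{proof}

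In particular, for $d\ge3$, no condition on bounded domains that is invariant under linear maps can be equivalent to either property. This rules out any criterion that involves quantities such as capacities or the quasi-hyperbolic distance only up to multiplicative constants.

\begin{corollary}\label{cor:rational}
Let $d\ge3$, and let $J\subset(0,\infty)$ be an $F_{\sigma\delta}$ set, for instance the set of rational numbers or the set of irrational numbers. There is a bounded domain on which $s\partial_1^2+\partial_2^2+\dots+\partial_d^2$ is intrinsically ultracontractive if and only if $s\in J$.
\end{corollary}

\begin{proof}
The map $s\mapsto s^{-1/d}\operatorname{diag}(s,1,\dots,1)$ is a homeomorphism onto a closed subset of $\cP$. Apply Theorem \ref{thm:main} with $E$ the image of $J$ and $E'=\cP$.
\end{proof}

\begin{remark}
The turns of a coil have total volume of order $\vartheta w_j^{d-2}$. For $d\ge3$ this tends to zero with $w_j$, which is why arbitrarily long delays fit into arbitrarily small balls. Theorem \ref{thm:main} is false for $d=2$, since then $\LT(D)=\cP$ for every bounded domain by \cite{CM83}. We make no claim here about $\IU(D)$ for planar domains.
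\end{remark}

\end{document}
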